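# A short proof of the limit theorems for RWCRE in the critical Gaussian and sub-ballistic regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk in a cooling random environment (RWCRE) moves in an i.i.d. environment on $\mathbb Z$ that is redrawn at prescribed times. Da Costa, Peterson and Xie found its limiting distributions, for every choice of these times, when the exponent $\kappa$ of the static walk lies in $(0,1)$ or equals $2$. We give short proofs of both theorems. In the harder case $\kappa=2$, the proof consists of one $L^2$ approximation of the static walk and the central limit theorem for bounded independent summands. It also gives a simple formula for the factor by which the correct scaling differs from the standard deviation. The lower bound $\beta$ for this factor turns out to be $1/\sqrt2$ for every admissible law of the environment.

## 1 Introduction

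Avena and den Hollander [AdH19] introduced RWCRE as a model lying between a homogeneous random walk and a random walk in a static random environment (RWRE). Time is cut into intervals, which we call *blocks*, and each block gets a fresh environment. The fluctuations depend on the block lengths and on an exponent $\kappa$ determined by the law of the environment.

Da Costa, Peterson and Xie [dCPX23] treated $\kappa\in(0,1)$ and $\kappa=2$. Most of their work goes into the second case, where the limit is always Gaussian but part of the variance can be lost in the limit. We reprove both theorems at full strength, using only facts about RWRE that [dCPX23] also takes from the literature.

This section recalls the two models, states the results, and lists those facts.

### 1.1 RWRE

Let $\omega=(\omega_x)_{x\in\mathbb Z}\in[0,1]^{\mathbb Z}$ be i.i.d. with joint law $\mu$. Given $\omega$, the walk $Z$ starts at $0$ and steps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. All probabilities below are annealed, that is, averaged over the environment.

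Put $\rho=(1-\omega_0)/\omega_0$. As in [dCPX23], $\mu$ is called **$\kappa$-regular**, for $\kappa>0$, if $\log\rho$ is non-lattice and
$$\mathbb E\log\rho<0,\qquad \mathbb E\rho^\kappa=1,\qquad \mathbb E\rho^{\kappa+\varepsilon}<\infty\ \text{ for some }\varepsilon>0 .$$
Then $Z_n\to\infty$ and $Z_n/n\to v$ almost surely, with $v\in(0,1)$ when $\kappa>1$ [Sol75]. We write $\Rightarrow$ for convergence in distribution and $\Phi$ for a standard Gaussian variable.

#### 1.1.1 The sub-ballistic case: $\kappa\in(0,1)$

**Theorem 1.1** ([KKS75]). *If $\mu$ is $\kappa$-regular with $\kappa\in(0,1)$, then $Z_n/n^\kappa\Rightarrow\mathfrak M$. Here $\mathfrak M$ is a Mittag-Leffler variable, that is, a positive $\kappa$-stable variable raised to the power $-\kappa$.*

#### 1.1.2 The critical Gaussian case: $\kappa=2$

**Theorem 1.2** ([KKS75] for (1.1), [BD18] for (1.2)). *If $\mu$ is $2$-regular, there are $b,K_0>0$ such that*
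$$\frac{Z_n-vn}{b\sqrt{n\log n}}\Rightarrow\Phi,\tag{1.1}$$
*and, uniformly in $\sqrt n\log^3n\le x\le vn-\log n$,*
$$\mathbb P(Z_n-vn<-x)=(K_0+o(1))\,(vn-x)\,x^{-2}.\tag{1.2}$$

We need Theorem 1.2 only in Section 4.2, to express our constants through $b$ and $K_0$.

### 1.2 RWCRE

A *cooling map* is a sequence of integers $0=\tau(0)<\tau(1)<\cdots$. The RWCRE $X$ starts at $0$ and uses an independent environment with law $\mu$ during each block $[\tau(k-1),\tau(k))$. By time $n$ it has spent
$$T_{k,n}=\tau(k)\wedge n-\tau(k-1)\wedge n$$
steps in block $k$. With independent copies $Z^{(k)}$ of $Z$, we may therefore take
$$X_n=\sum_k Z^{(k)}_{T_{k,n}},\qquad \sum_kT_{k,n}=n. \tag{1.3}$$
Set
$$\sigma_T^2=\operatorname{Var}Z_T,\qquad s_n^2=\operatorname{Var}X_n=\sum_k\sigma^2_{T_{k,n}},\qquad \lambda_n(k)=\sigma_{T_{k,n}}/s_n .$$

Three regimes were studied before [dCPX23]; see the survey [AdC26].

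**The recurrent regime.** Subsequential limits are weighted sums of independent Sinai–Kesten variables and a Gaussian [AdH19, ACdCdH22].

**The diffusive regime, $\kappa>2$.** For every cooling map, $(X_n-\mathbb EX_n)/s_n\Rightarrow\Phi$ [ACdCdH22].

**The stable regime, $\kappa\in(1,2)$.** Gaussian, stable and tempered stable limits all occur, as do sums of these [AdCP21].

#### 1.2.1 Limiting distributions for $\kappa\in(0,1)$

Let $\lambda_n^\downarrow$ be the non-increasing rearrangement of $\lambda_n$. Let $\widehat{\mathfrak M}_1,\widehat{\mathfrak M}_2,\dots$ be independent copies of $(\mathfrak M-\mathbb E\mathfrak M)/\sqrt{\operatorname{Var}\mathfrak M}$, independent of $\Phi$.

**Theorem 1.3** ([dCPX23]). *Let $\mu$ be $\kappa$-regular with $\kappa\in(0,1)$, and let $\tau$ be any cooling map. Suppose that $n_j\to\infty$ and $\lambda^\downarrow_{n_j}(k)\to\lambda_*(k)$ for every $k$. Then*
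$$\frac{X_{n_j}-\mathbb EX_{n_j}}{s_{n_j}}\Rightarrow\sum_k\lambda_*(k)\widehat{\mathfrak M}_k+\Big(1-\sum_k\lambda_*(k)^2\Big)^{1/2}\Phi .$$
*Under a suitable coupling, the convergence holds in $L^p$ for every $p>0$.*

Our proof keeps the outline of [ACdCdH22, dCPX23]: bound the moments of $Z_n/n^\kappa$, then separate the largest weights from the rest. Minkowski's inequality takes the place of their tail estimates, and one estimate of characteristic functions takes the place of their coupling.

#### 1.2.2 Limiting distributions for $\kappa=2$

Define $\beta=b/\sqrt{b^2+K_0v}$. We first state the result for the static walk.

**Theorem 1.4.** *If $\mu$ is $2$-regular, then*
$$\mathbb EZ_n=vn+o(\sqrt{n\log n}),\qquad \sigma_n^2\sim2b^2\,n\log n,\qquad K_0v=b^2 .$$
*In particular $\beta=1/\sqrt2$.*

The first two assertions are in [dCPX23], with $b^2+K_0v$ in place of $2b^2$. The identity $K_0v=b^2$ is not stated there, although a relation of the same kind for $\kappa\in(1,2)$ appears in [AdCP21, Section 2.1]. A second moment twice that of the Gaussian limit is a known effect for billiards with $\sqrt{n\log n}$ scaling [BCD17].

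The main theorem is the following.

**Theorem 1.5.** *Let $\mu$ be $2$-regular and let $\tau$ be any cooling map. For $n\ge2$ define $\beta_n>0$ by*
$$\beta_n^2=\sum_k\lambda_n(k)^2\,\frac{\log n}{\log(n\vee T_{k,n}^2)}. \tag{1.4}$$
*Then $\beta_n\in[\beta,1]$ and*
$$\frac{X_n-\mathbb EX_n}{\beta_ns_n}\Rightarrow\Phi. \tag{1.5}$$

The theorem of [dCPX23] asserts that some sequence $\beta_n\in[\beta,1]$ satisfies (1.5). Their sequence is given through truncated variances of $Z$. By the convergence of types theorem, it is asymptotic to (1.4).

The proof in [dCPX23], the only earlier one we know of, treats each block as a single summand. It therefore needs left and right tail bounds for $Z_T$ and several estimates of truncated moments. Since one block may carry a positive share of the variance, it also needs separate limit theorems for large and small blocks. These are joined by a diagonal choice of threshold and a case analysis over subsequences.

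We instead break each long block into its regeneration cycles and truncate the cycles. Every summand is then uniformly $o(s_n)$, even if a single block carries all the variance. One application of the central limit theorem covers all cooling maps, and (1.5) needs no tail estimate for $Z_T$.

The truncation level, of order $s_n/\sqrt{\log n}$, and the removal of the excess in $L^1$ are taken from [dCPX23, Section 4], where they are applied to whole blocks. The other tools are classical in renewal theory: length-biasing, Wald's second identity, and Anscombe's replacement of a random index by a deterministic one.

### 1.3 The remaining case

The case $\kappa=1$ is listed as open in [AdC26]. We do not address it.

### 1.4 Notation

We write $\widetilde Z_T=Z_T-\mathbb EZ_T$, and $\|\cdot\|_p$ for the $L^p$ norm. The constant $C$ depends only on $\mu$ and may change from line to line. Note that $\sigma_T>0$ for all $T\ge1$, because both $Z_T=T$ and $Z_T=-T$ have positive probability.

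A time $n\ge1$ is a *regeneration time* if $\max_{m<n}Z_m<Z_n\le\min_{m>n}Z_m$. Let $R_1<R_2<\cdots$ be these times, and put $R_0=0$. *Cycle* $i\ge0$ is the piece of path between $R_i$ and $R_{i+1}$. Its duration and displacement are
$$L_i=R_{i+1}-R_i,\qquad D_i=Z_{R_{i+1}}-Z_{R_i},\qquad\text{so that } 1\le D_i\le L_i .$$
The following facts hold for $\kappa$-regular $\mu$ with $\kappa\le2$.

- **(R1)** The pairs $(D_i,L_i)$, $i\ge0$, are independent. For $i\ge1$ they have the law of $(D_0,L_0)$ conditioned on $\inf_nZ_n\ge0$.
- **(R2)** $D_0$ and $D_1$ have exponential tails.
- **(R3)** $\mathbb P(L_1>x)\sim c\,x^{-\kappa}$ for some $c>0$.
- **(R4)** If $\kappa=2$, then $\mathbb EL_0<\infty$ and $v=\mathbb ED_1/\mathbb EL_1$.

These are the background facts quoted in [dCPX23, Section 1.4] from [SZ99] and [AdCP21, Appendix B]. Appendix A traces them to their original sources.

## 2 The case $\kappa\in(0,1)$

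### 2.1 Moments of the RWRE

**Lemma 2.1.** *For every $p\ge1$, $\ \sup_{n\ge1}\|Z_n/n^\kappa\|_p<\infty$.*

*Proof.* At time $n$ the walk is below its next regeneration level, so $Z_n\le\sum_{i\ge0}D_i\mathbf 1\{R_i\le n\}$. Let $q=\mathbb P(L_1>n)$, so that $1/q\le Cn^\kappa$ by (R3). For $i\ge1$ the event $\{R_i\le n\}$ is independent of $D_i$ and has probability at most $(1-q)^{i-1}$. By Minkowski's inequality,
$$\|Z_n^+\|_p\le\|D_0\|_p+\|D_1\|_p\sum_{i\ge1}(1-q)^{(i-1)/p}\le\|D_0\|_p+\frac pq\|D_1\|_p .$$
By translation invariance, $\mathbb P(\inf_mZ_m\le-j)$ is the probability that the walk visits $0$ after its first visit to $j$. This event forces $D_0>j$. Hence $\|Z_n^-\|_p\le\|D_0\|_p$, and (R2) completes the proof. ∎

With Theorem 1.1, this shows that all moments of $Z_T/T^\kappa$ converge to those of $\mathfrak M$. Therefore $\sigma_T^2\sim T^{2\kappa}\operatorname{Var}\mathfrak M$, and
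$$\widetilde Z_T/\sigma_T\Rightarrow\widehat{\mathfrak M}_1,\qquad \sup_{T\ge1}\|\widetilde Z_T/\sigma_T\|_p<\infty\quad\text{for all }p\ge1. \tag{2.1}$$
Also $s_n\to\infty$, since $Cs_n^2\ge\sum_kT_{k,n}^{2\kappa}\ge\sum_kT_{k,n}^{\kappa}\ge n^\kappa$.

### 2.2 Proof of Theorem 1.3

Order the blocks by decreasing variance and write $(X_{n_j}-\mathbb EX_{n_j})/s_{n_j}=\sum_kY_{j,k}$. The summands are independent and centered, with standard deviations $a_{j,k}=\lambda^\downarrow_{n_j}(k)$.

For fixed $k$ we have $Y_{j,k}\Rightarrow\lambda_*(k)\widehat{\mathfrak M}_k$. If $\lambda_*(k)=0$, this holds because the variance tends to zero. Otherwise the block length tends to infinity, because $s_{n_j}$ does, and (2.1) applies.

Taylor's formula and (2.1) with $p=3$ give
$$\big|\mathbb Ee^{itY_{j,k}}-e^{-t^2a_{j,k}^2/2}\big|\le C|t|^3a_{j,k}^3 .$$
Since $\sum_ka_{j,k}^2=1$, we have $a_{j,k}\le K^{-1/2}$ for $k>K$. Replacing the factors with $k>K$ one at a time yields
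$$\Big|\prod_k\mathbb Ee^{itY_{j,k}}-\exp\Big(-\frac{t^2}2\Big(1-\sum_{k\le K}a_{j,k}^2\Big)\Big)\prod_{k\le K}\mathbb Ee^{itY_{j,k}}\Big|\le\frac{C|t|^3}{\sqrt K}.$$
Letting $j\to\infty$ and then $K\to\infty$ proves the convergence in distribution.

For $p\ge2$, the Marcinkiewicz–Zygmund and Minkowski inequalities give $\|\sum_kY_{j,k}\|_p^2\le C_p\sum_k\|Y_{j,k}\|_p^2$. The right side is bounded in $j$ by (2.1). Thus all powers are uniformly integrable, and Skorokhod's coupling converges in every $L^p$. ∎

## 3 RWRE results for $\kappa=2$

Put $r=\mathbb EL_1\ge1$ and $\gamma=cv^2/r$, with $c$ from (R3). Integrating the tail in (R3) gives, for $x\ge1$,
$$\mathbb E[L_1;L_1>x]\le\frac Cx,\qquad \mathbb E(L_1\wedge x)^3\le Cx,\qquad \mathbb E[L_1^2;L_1\le x]\sim2c\log x\quad(x\to\infty). \tag{3.1}$$

Let $W_n=Z_n-vn$, and let $\xi_i=D_i-vL_i$ be the increment of $W$ over cycle $i$. Then $|\xi_i|\le L_i$, and $\mathbb E\xi_1=0$ by (R4). For $i\ge1$ and $x\ge1$ define
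$$\eta_i(x)=\xi_i\mathbf 1\{L_i\le x\}-\mathbb E[\xi_1;L_1\le x],\qquad S_T(x)=\sum_{i=1}^{\lfloor T/r\rfloor}\eta_i(x).$$
The $\eta_i(x)$ are i.i.d., centered, and bounded in absolute value by $2x$.

The $L^2$ distance from $\eta_1(x)$ to $-vL_1\mathbf 1\{L_1\le x\}$ is at most $\|D_1\|_2+r$. So (3.1) gives
$$\mathbb E\eta_1(x)^2\sim2cv^2\log x,\qquad \operatorname{Var}S_T(x)\sim2\gamma\,T\log x\qquad\text{as }T\wedge x\to\infty. \tag{3.2}$$
The cost of lowering the truncation level is small in $L^1$:
$$\|S_T(T)-S_T(x)\|_1\le2T\,\mathbb E[L_1;L_1>x]\le CT/x\qquad(1\le x\le T). \tag{3.3}$$

A cycle completed by time $T$ has duration at most $T$. This suggests comparing $W_T$ with the sum truncated at $T$.

**Lemma 3.1.** *As $T\to\infty$, $\ \|W_T-S_T(T)\|_2=o(\sqrt{T\log T})$.*

*Proof.* Write $\eta_i=\eta_i(T)$ and $m=\lfloor T/r\rfloor$. Let $N$ be the index with $R_N\le T<R_{N+1}$. Both $m$ and $N$ are at most $T$.

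*Step 1: the first and last cycles.* We claim that
$$\Big|W_T-\sum_{i=1}^N\eta_i\Big|\le2(L_0\wedge T)+3(L_N\wedge T)\mathbf 1\{N\ge1\}+T\,\big|\mathbb E[\xi_1;L_1\le T]\big|. \tag{3.4}$$
If $N=0$, then $L_0>T$ and the claim follows from $|W_T|\le2T$. If $N\ge1$, then $L_i\le T$ for all $i<N$, so
$$W_T-\sum_{i=1}^N\xi_i\mathbf 1\{L_i\le T\}=\xi_0+(W_T-W_{R_N})-\xi_N\mathbf 1\{L_N\le T\}.$$
The three terms on the right are bounded in absolute value by $L_0\wedge T$, $2(L_N\wedge T)$ and $L_N\wedge T$. Centering the $N\le T$ summands gives (3.4).

We now bound the right side of (3.4) in $L^2$. First, $\mathbb E(L_0\wedge T)^2\le T\,\mathbb EL_0$. The last term equals $T|\mathbb E[\xi_1;L_1>T]|$, which is at most $C$ by (3.1). For the middle term, $L_i$ is independent of $R_i$, and $R_1,R_2,\dots$ are distinct positive integers. Hence
$$\mathbb P(N\ge1,\,L_N=l)=\mathbb P(L_1=l)\sum_{i\ge1}\mathbb P(T-l<R_i\le T)\le(l\wedge T)\,\mathbb P(L_1=l), \tag{3.5}$$
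and so $\mathbb E[(L_N\wedge T)^2;N\ge1]\le\mathbb E(L_1\wedge T)^3\le CT$. Altogether,
$$\Big\|W_T-\sum_{i=1}^N\eta_i\Big\|_2\le C\sqrt T .$$

*Step 2: the number of cycles.* We have
$$\sum_{i=1}^N\eta_i-S_T(T)=\sum_{i=1}^T\big(\mathbf 1\{R_i\le T\}-\mathbf 1\{i\le m\}\big)\eta_i .$$
The coefficient of $\eta_i$ depends only on cycles $0,\dots,i-1$. The terms are therefore orthogonal, and the second moment of the sum is $\mathbb E|N-m|\cdot\mathbb E\eta_1^2$. By the strong law, $N/T\to1/r$ almost surely. Since $N/T\le1$, this gives $\mathbb E|N-m|=o(T)$. By (3.2), the second moment is $o(T\log T)$. ∎

The sum $S_T(T)$ is centered, and its variance is given by (3.2). The lemma therefore implies
$$\mathbb EW_T=o(\sqrt{T\log T}),\qquad \sigma_T^2\sim2\gamma\,T\log T,\qquad \|\widetilde Z_T-S_T(T)\|_2=o(\sigma_T). \tag{3.6}$$

## 4 RWCRE for $\kappa=2$: arbitrary cooling

### 4.1 The Gaussian limit

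**Proposition 4.1.** *For each $n\ge2$ let $(T_{k,n})_k$ be any non-negative integers with sum $n$. Define $X_n$ by (1.3) and $\beta_n$ by (1.4). Then $1/2\le\beta_n^2\le1$, and (1.5) holds.*

*Proof.* Since $T_{k,n}\le n$, formula (1.4) is an average of numbers in $[1/2,1]$. This proves the bounds.

Abbreviate $T_k=T_{k,n}$. By (3.6) and $\sigma_T>0$, we have $T/C\le\sigma_T^2\le CT\log(2T)$ for all $T\ge1$. Hence $n/C\le s_n^2\le Cn\log n$. Set
$$y=\frac{s_n}{\sqrt{\log n}},\qquad\text{so that}\qquad y=o(s_n),\quad 2\log y\sim\log n. \tag{4.1}$$
We keep the blocks of length at most $y$, and replace each longer block by a sum of cycles truncated at $y$. With $S^{(k)}$ built from $Z^{(k)}$, put
$$U_n=\sum_{k:\,T_k\le y}\widetilde Z^{(k)}_{T_k}+\sum_{k:\,T_k>y}S^{(k)}_{T_k}(y).$$

*The error is negligible.* We have
$$X_n-\mathbb EX_n-U_n=\sum_{k:\,T_k>y}\Big(\widetilde Z^{(k)}_{T_k}-S^{(k)}_{T_k}(T_k)\Big)+\sum_{k:\,T_k>y}\Big(S^{(k)}_{T_k}(T_k)-S^{(k)}_{T_k}(y)\Big).$$
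The terms of the first sum are independent and centered. By (3.6) their variances are $o(\sigma_{T_k}^2)$, uniformly in $k$ because $y\to\infty$. So the first sum has $L^2$ norm $o(s_n)$.

For $T_k>y$ and large $n$, (3.6) and (4.1) give $T_k\le C\sigma_{T_k}^2/\log n$. By (3.3), the second sum has $L^1$ norm at most
$$\frac Cy\sum_{k:\,T_k>y}T_k\le\frac{Cs_n^2}{y\log n}=\frac{Cs_n}{\sqrt{\log n}} .$$
Thus $(X_n-\mathbb EX_n-U_n)/s_n\to0$ in $L^1$.

*The variance of $U_n$.* By (3.2) and (3.6), $\operatorname{Var}S_T(y)\sim\sigma_T^2\log y/\log T$, uniformly in $T>y$. Using (4.1),
$$\operatorname{Var}U_n\sim\sum_k\sigma_{T_k}^2\frac{\log y}{\log(y\vee T_k)}\sim\sum_k\sigma_{T_k}^2\frac{\log n}{\log(n\vee T_k^2)}=\beta_n^2s_n^2 .$$

*The limit.* Expanding each $S^{(k)}_{T_k}(y)$ writes $U_n$ as a sum of independent centered variables, each bounded in absolute value by $2y=o(\beta_ns_n)$. Lindeberg's condition holds trivially, so $U_n/(\beta_ns_n)\Rightarrow\Phi$. This proves (1.5). ∎

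### 4.2 The constants

It remains to check that the lower bound $1/\sqrt2$ is the constant $\beta$ of [dCPX23].

*Proof of Theorem 1.4.* Apply Proposition 4.1 to a single block of length $n$. Then $\beta_n^2=1/2$, and (3.6) gives $W_n/\sqrt{\gamma n\log n}\Rightarrow\Phi$. Comparison with (1.1) shows that $\gamma=b^2$. The first two assertions now follow from (3.6).

*The inequality $K_0v\ge b^2$.* Fix $\varepsilon\in(0,1)$ and let $m=\lfloor\varepsilon(1-\varepsilon)n/r\rfloor$. If one of $L_1,\dots,L_m$ exceeds $n$, then $Z_n<D_0+\dots+D_m$. Therefore
$$\mathbb P(Z_n<\varepsilon vn)\ge1-\mathbb P(L_1\le n)^m-\mathbb P(D_0+\dots+D_m>\varepsilon vn).$$
The sum $D_0+\dots+D_m$ has mean $\varepsilon(1-\varepsilon)vn+O(1)$, so the last probability is exponentially small by (R2). Multiply by $n$ and let $n\to\infty$, using (1.2) on the left and (R3) on the right. This gives
$$\frac{K_0\,\varepsilon}{(1-\varepsilon)^2v}\ge\frac{\varepsilon(1-\varepsilon)c}r .$$
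Dividing by $\varepsilon$ and letting $\varepsilon\to0$ yields $K_0v\ge cv^2/r=b^2$.

*The inequality $K_0v\le b^2$.* With $u=\sqrt n\log^3n$,
$$\mathbb EW_n^2\ge\mathbb E(|W_n|\wedge u)^2+\int_u^{vn/2}2x\,\mathbb P(W_n<-x)\,dx .$$
The first term is at least $(b^2-o(1))n\log n$, by (1.1) and Fatou's lemma. The integral is $(K_0v+o(1))n\log n$ by (1.2). The left side is $(2b^2+o(1))n\log n$, so $K_0v\le b^2$. ∎

*Proof of Theorem 1.5.* Combine Proposition 4.1 with $\beta=1/\sqrt2$. Only $\beta\le1/\sqrt2$ is needed, which is the first of the two inequalities above. ∎

## 5 Examples

Let $\mu$ be $2$-regular. Blocks of total length $O(n^{1-\varepsilon})$ have total variance $O(n^{1-\varepsilon}\log n)=o(s_n^2)$, so they can be ignored in (1.4).

**Example 5.1** (Polynomial cooling). Let $\tau(k)-\tau(k-1)\sim Ak^\alpha$ with $A,\alpha>0$, and put $\theta=\alpha/(\alpha+1)$. Up to time $n$ there are $O(n^{1-\theta})$ blocks, each of length $O(n^\theta)$. For any $\varepsilon>0$, those shorter than $n^{\theta-\varepsilon}$ can be ignored. Hence
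$$\beta_n^2\to\min\Big\{1,\frac{\alpha+1}{2\alpha}\Big\}.$$
For $\alpha>1$, [dCPX23, Section 5.2] obtains the value $(b^2+K_0v/\alpha)/(b^2+K_0v)$. The two agree because $K_0v=b^2$, and the limit does not depend on $\mu$.

**Example 5.2** (Fast cooling). Suppose there are $n^{o(1)}$ blocks up to time $n$, as for exponential cooling. For any $\varepsilon>0$, those shorter than $n^{1-\varepsilon}$ can be ignored. Hence $\beta_n\to1/\sqrt2$.

## Appendix A. Sources of the regeneration estimates

Since [AdCP21] is written for $\kappa\in(1,2)$, we record why (R1)–(R4) hold for all $\kappa\le2$. Property (R1) is the renewal structure of [SZ99]. The formula for $v$ follows from it and the strong law.

Let $V$ be the branching process with immigration of [KKS75]. It is defined so that $(V_0,\dots,V_d)$ has the law of the numbers of left steps from $d,d-1,\dots,0$ before the walk hits $d$. Let $\nu=\min\{j\ge1:V_j=0\}$.

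The event $\{\inf_nZ_n\ge0,\ D_0=d\}$ requires two things. Before hitting $d$, the walk steps left from each of $1,\dots,d-1$ but not from $0$. Afterwards it stays in $[d,\infty)$. These two parts of the path use disjoint parts of the environment, and the second requirement has probability $\mathbb P(\inf_nZ_n\ge0)$. By (R1),
$$(D_1,L_1)\overset{\text{law}}=\Big(\nu,\ \nu+2\sum_{j<\nu}V_j\Big).$$
The variable $\nu$ has exponential tails, and $x^\kappa\,\mathbb P(\sum_{j<\nu}V_j>x)$ has a finite positive limit; see [KKS75, Lemmas 2 and 6] and [BD18, Lemmas 3.1 and 3.2]. This gives (R3), and (R2) for $D_1$.

For cycle $0$, observe the walk from its first visit to a level $x$. After translation this is a copy of $Z$. Its initial cycle lies inside the cycle $i$ of $Z$ with $Z_{R_i}\le x<Z_{R_{i+1}}$. As in (3.5), the probability that $i\ge1$ and $(D_i,L_i)=(d,l)$ is at most $d\,\mathbb P(D_1=d,L_1=l)$. Letting $x\to\infty$ gives
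$$\mathbb P(D_0>t)\le\mathbb E[D_1;D_1>t],\qquad \mathbb P(L_0>t)\le\mathbb E[D_1;L_1>t].$$
So $D_0$ has exponential tails, and for $\kappa=2$ we get $\mathbb EL_0\le\|D_1\|_3\|L_1\|_{3/2}<\infty$.

## References

[ACdCdH22] L. Avena, Y. Chino, C. da Costa and F. den Hollander, Random walk in cooling random environment: recurrence versus transience and mixed fluctuations. *Ann. Inst. Henri Poincaré Probab. Stat.* 58 (2022), 967–1009.

[AdC26] L. Avena and C. da Costa, A cohesive account on the ergodic behaviours and scaling limits of random walks in cooling random environments. arXiv:2603.22652.

[AdCP21] L. Avena, C. da Costa and J. Peterson, Gaussian, stable, tempered stable and mixed limit laws for random walks in cooling random environments. arXiv:2108.08396.

[AdH19] L. Avena and F. den Hollander, Random walks in cooling random environments. In *Sojourns in Probability Theory and Statistical Physics III*, Springer, 2019, 23–42.

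[BCD17] P. Bálint, N. Chernov and D. Dolgopyat, Convergence of moments for dispersing billiards with cusps. *Contemp. Math.* 698, Amer. Math. Soc., 2017.

[BD18] D. Buraczewski and P. Dyszewski, Precise large deviations for random walk in random environment. *Electron. J. Probab.* 23 (2018), no. 114.

[dCPX23] C. da Costa, J. Peterson and Y. Xie, Limiting distributions for RWCRE in the sub-ballistic regime and in the critical Gaussian regime. arXiv:2307.07622.

[KKS75] H. Kesten, M. V. Kozlov and F. Spitzer, A limit law for random walk in a random environment. *Compositio Math.* 30 (1975), 145–168.

[Sol75] F. Solomon, Random walks in a random environment. *Ann. Probab.* 3 (1975), 1–31.

[SZ99] A.-S. Sznitman and M. Zerner, A law of large numbers for random walks in random environment. *Ann. Probab.* 27 (1999), 1851–1869.
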